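\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\qlin}{\sim_{\mathbb{Q}}}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

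\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Bounded Models of Generalised Log Canonical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that generalised log canonical models with fixed dimension, fixed volume and DCC coefficients have generalised dlt models lying in a bounded family. This settles a question of Birkar and Hacon in every dimension. We also prove that the log canonical models themselves are bounded when their singularities are rational. For arbitrary singularities and a finite coefficient set, we show that a uniform multiple of the polarisation embeds the whole locus of rational singularities.
\end{abstract}

\maketitle
\tableofcontents

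\section{Introduction}

The ground field is $\bC$ unless another one is specified.
\vspace*{10pt}

A class of varieties can have a moduli space of finite type only if it is bounded. Log canonical (lc) pairs with ample log canonical divisor are bounded once we fix the dimension, the volume and a DCC set of coefficients \cite{HMX18}. Varieties of intermediate Kodaira dimension lead to a larger class, because the base of an Iitaka fibration is naturally a \textit{generalised pair} with ample adjoint divisor. Our aim is to determine in what sense these \textit{generalised lc models} are bounded. The terminology is recalled in \S\ref{S:gpair} and \S\ref{S:bdd}.

\begin{defn}\label{def:F}
Given $d\in\bN$, a DCC set $\Phi\subset\bQ^{\ge0}$ and $v\in\bQ^{>0}$, we write $\cF_{glc}(d,\Phi,v)$ for the class of $d$-dimensional projective generalised lc pairs $(X,B+M)$ such that
\begin{itemize}
\item $B$ has coefficients in $\Phi$,
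\item the nef part has the form $M'=\sum\mu_iM_i'$, with $\mu_i\in\Phi$ and $M_i'$ nef and Cartier, and
\item $K_X+B+M$ is ample of volume $v$.
\end{itemize}
\end{defn}

Birkar proved that the generalised klt members of $\cF_{glc}(d,\Phi,v)$ are bounded, and that the whole class is log birationally bounded \cite{Bir21}. The whole class need not be bounded. Counterexamples were found by Birkar and Hacon in dimension three \cite[\S5.3]{BH22}, and by Hacon and Jiang in dimension two \cite{HJ25}.

Birkar and Hacon proposed a replacement for the failed statement: each member should have a generalised dlt model in a bounded family \cite[Question 1.2]{BH22}. They announced a proof for $d\le3$, and expected a positive answer in general. Our first result confirms this.

\begin{thm}\label{thm:dlt}
For every $(X,B+M)\in\cF_{glc}(d,\Phi,v)$ one can choose a $\bQ$-factorial generalised dlt model $(Y,B_Y+M_Y)\to(X,B+M)$ so that the pairs $(Y,B_Y+M_Y)$ form a bounded family.
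\end{thm}

We then locate the failure of boundedness on $X$ itself. For a resolution $q:V\to X$, put
$$\Irr(X):=\Supp R^1q_*\cO_V.$$
This closed set does not depend on $q$. We call $X$ \textit{$1$-rational} if $\Irr(X)=\emptyset$.

\begin{thm}\label{thm:rat}
There is $l\in\bN$, depending only on $(d,\Phi,v)$, such that if $(X,B+M)\in\cF_{glc}(d,\Phi,v)$ and $X$ is $1$-rational, then $l(K_X+B+M)$ is numerically equivalent to a very ample divisor. In particular, the members of $\cF_{glc}(d,\Phi,v)$ with rational singularities form a bounded family.
\end{thm}

This boundedness was known for generalised klt pairs \cite{Bir21}, and for surfaces \cite[Theorem 1.3(1)]{HJ25}, where the proof builds on \cite{Fil18}. The next theorem is a local form, which applies with no assumption on the singularities of $X$.

\begin{thm}\label{thm:local}
Assume that $\Phi$ is finite. There is $l\in\bN$, depending only on $(d,\Phi,v)$, such that the following hold for every $(X,B+M)\in\cF_{glc}(d,\Phi,v)$.
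\begin{enumerate}
\item The divisor $l(K_X+B+M)$ is Cartier on $X\setminus\Irr(X)$, and the linear system $|l(K_X+B+M)|$ embeds $X\setminus\Irr(X)$.
\item There is a projective birational morphism $X^\sharp\to X$, which is an isomorphism over $X\setminus\Irr(X)$, such that $X^\sharp$ is $1$-rational and lies in a bounded family.
\end{enumerate}
\end{thm}

The set $\Irr(X)$ cannot be omitted: the unbounded surfaces of \cite[\S4.1]{HJ25} are smooth away from a single simple elliptic point.

Theorem \ref{thm:dlt} follows from a statement about families which needs no bigness. It answers question (3) of \cite[\S1.1]{BH22}.

\begin{thm}\label{thm:family}
Let $(\cW,\cB)\to T$ be projective and log smooth over a smooth variety, where $\cB$ is a $\bQ$-boundary, and let $\cM$ be a $\bQ$-divisor on $\cW$. Consider the closed fibres $(W_t,B_t+M_t)$ such that $M_t$ is nef and $K_{W_t}+B_t+M_t$ is pseudo-effective. They have $\bQ$-factorial generalised dlt minimal models which form a bounded family.
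\end{thm}

The difficulty is the following. Suppose these fibres lie over a dense set $T'\subset T$. A minimal model of the generic fibre spreads out over an open set, but its adjoint divisor need not be semiample. This is what happens in the counterexamples above. So it could a priori fail to be nef on countably many fibres (compare \cite{Les14}), and $T'$ is typically countable. We rule this out in Theorem \ref{thm:nef}. The idea is to treat ``nef on the general fibre over $T'$'' as a positivity property of divisors on the generic fibre. We show that it is preserved by adjunction and by the canonical bundle formula, and then adapt Birkar's inductive method for weak Zariski decompositions \cite{Bir12,HanLi22,LT22}.

Theorems \ref{thm:dlt}, \ref{thm:local} and \ref{thm:family} rely on nonvanishing and the existence of minimal models, proved in the recent preprints \cite{Ope26,HJL26}; see Theorem \ref{thm:NV}. Theorem \ref{thm:rat} does not use these preprints. Neither do Theorems \ref{thm:dlt} and \ref{thm:local} when $d\le4$; see Remark \ref{rem:lowdim}.

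\section{Preliminaries}

\subsection{Generalised pairs and their models}\label{S:gpair}

We follow \cite{BZ16}. A \textit{generalised pair} $(X,B+M)$ over $U$ is given by a normal variety $X$ projective over $U$, a divisor $B\ge0$, and a divisor $M'$ on a birational model $X'\to X$ which is nef over $U$. Here $M$ is the pushforward of the \textit{nef part} $M'$, and $K_X+B+M$ is required to be $\bR$-Cartier. We write $M_Y$ for the trace of $M'$ on a birational model $Y$. Unless stated otherwise, $U$ is a point and all coefficients are rational. Real coefficients occur only through convex combinations of rational pairs, so all our pairs are NQC in the sense of \cite{HanLi22}.

Let $q:V\to X$ be a log resolution to which $M'$ descends, and write $K_V+\Gamma+M_V=q^*(K_X+B+M)$. The generalised log discrepancies of $(X,B+M)$ are the log discrepancies of $(V,\Gamma)$. The pair is \textit{generalised lc} if they are all nonnegative. In this case its \textit{generalised lc centres} are the images of the strata of $\Gamma^{=1}$. It is \textit{generalised dlt} if moreover $(X,B)$ is log smooth and $M'$ descends to $X$ near the generic point of each of these centres. A \textit{generalised dlt model} of $(X,B+M)$ is a projective birational morphism $f:Y\to X$ such that $(Y,B_Y+M_Y)$ is generalised dlt and
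$$K_Y+B_Y+M_Y=f^*(K_X+B+M),$$
where $B_Y$ is the birational transform of $B$ plus the reduced exceptional divisor. We call $(W,B+M)$ \textit{log smooth} if $(W,B)$ is log smooth, $B$ is a boundary, and the nef part descends to $W$.

Let $D$ be an $\bR$-Cartier divisor on a normal projective variety $W$. Let $W\bir Y$ be a birational contraction to a normal projective variety, with common resolution $p:V\to W$, $q:V\to Y$, and let $D_Y$ be the pushforward of $D$. We say that $Y$ is a \textit{nef model} of $D$ if $D_Y$ is $\bR$-Cartier and nef, and $p^*D\ge q^*D_Y$. It is the \textit{ample model} if in addition $D_Y$ is ample. We use the same terms over a base.

By the negativity lemma \cite[Lemma 3.39]{KM98}, the divisors $D_Y$ on any two nef models have the same pullback to a common resolution. So the ample model $X$ is unique if it exists, and then every nef model has a morphism $f:Y\to X$ with $D_Y=f^*D_X$. If $D=K_W+B+M$, passing to a nef model does not decrease any generalised log discrepancy.

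\subsection{Bounded families}\label{S:bdd}

A class of $d$-dimensional generalised pairs is \textit{bounded} if its members $(X,B+M)$ carry very ample divisors $A$ for which $A^d$ and $A^{d-1}\cdot(K_X+B+M)$ have a common upper bound.

A \textit{log smooth family} $(\cW,\cB+\cM)\to T$ consists of a projective morphism $\pi:\cW\to T$ of smooth varieties with connected fibres, a $\bQ$-boundary $\cB$ such that $(\cW,\cB)$ is log smooth over $T$, and a $\bQ$-divisor $\cM$. We do not assume that $\cM$ is nef. We put
$$\cD:=K_{\cW/T}+\cB+\cM.$$
Restrictions to a fibre are written $W_t$, $B_t$, $M_t$, $D_t$, and $\bar\eta$ denotes the geometric generic point of $T$. The field $\overline{\bC(T)}$ is abstractly isomorphic to $\bC$, so the results quoted below also hold over it.

\subsection{Minimal model program}

\begin{thm}[{\cite{Ope26}, \cite[Theorems 1.1 and 1.2]{HJL26}, \cite[Theorem B]{TX24}}]\label{thm:NV}
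\leavevmode
\begin{enumerate}
\item If $W$ is smooth and projective and $K_W$ is pseudo-effective, then $\kappa(W)\ge0$.
\item Every NQC generalised lc pair with pseudo-effective adjoint divisor has a minimal model.
\end{enumerate}
\end{thm}

Here \cite{Ope26,HJL26} give (1) and the existence of relative minimal models for usual pairs, and \cite{TX24} deduces (2) from the latter. The next two theorems are independent of Theorem \ref{thm:NV}.

\begin{thm}\label{thm:MMP}
Let $(Y,B+M)$ be a $\bQ$-factorial NQC generalised dlt pair of dimension $n$ over $U$, and let $D=K_Y+B+M$.
\begin{enumerate}
\item Each $D$-negative extremal ray is spanned by a curve $C$ with $D\cdot C\ge-2n$. A Cartier divisor which is trivial on the ray descends to a Cartier divisor under its contraction.
\item Suppose that, over $U$, either $D$ has a nef model or $D$ is not pseudo-effective. Then for any ample $A$ with $D+A$ nef there is a terminating $D$-MMP over $U$ with scaling of $A$.
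\item Along a segment of such pairs on $Y$ with rational end points, the locus where the adjoint divisor is nef is empty or a closed interval with rational end points.
\end{enumerate}
\end{thm}

See \cite[\S4]{BZ16} and \cite[Propositions 3.13 and 3.16]{HanLi22} for (1) and (3), and \cite[Lemma 3.8]{HL23} with \cite[Theorem A]{TX24} for (2). We also need the following case of a theorem of Liu and Xie, combined with \cite[Theorem A]{TX24}.

\begin{thm}[{\cite[Theorem 1.3]{LX23}}]\label{thm:LX}
Let $q:V\to X$ be a projective birational morphism onto a normal quasi-projective variety, and let $(V,\Delta+M)$ be a log smooth generalised pair over $X$. Let $X^0\subset X$ be a nonempty open set over which $K_V+\Delta+M$ has an ample model. Assume that every stratum of $\lfloor\Delta\rfloor$ meets $q^{-1}(X^0)$. Then some $(K_V+\Delta+M)$-MMP over $X$ ends with a model on which this divisor is semiample over $X$.
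\end{thm}

The following two lemmas are standard consequences; compare \cite[\S3]{HanLi22}.

\begin{lemma}\label{lem:trivial}
Let $(Y,B+M)$ be a $\bQ$-factorial generalised dlt pair of dimension $n$, and let $D=K_Y+B+M$. Let $P$ be nef with $rP$ Cartier, and let $\alpha>2nr$. Then every step of a $(D+\alpha P)$-MMP, including a final Mori fibre contraction, is $D$-negative and $P$-trivial.
\end{lemma}

\begin{proof}
A $(D+\alpha P)$-negative extremal ray is $D$-negative. For $C$ as in Theorem \ref{thm:MMP}(1) we get $P\cdot C<2n/\alpha<1/r$, so $P\cdot C=0$. After this step $rP$ is still nef and Cartier, so the argument repeats.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $(W,B_s+M_s)$, $s\in[0,1]$, be a segment of log smooth generalised pairs with rational end points, and let $D_s=K_W+B_s+M_s$.
\begin{enumerate}
\item If every $D_s$ is pseudo-effective, then $[0,1]$ is a finite union of closed rational intervals, on each of which the $D_s$ have a common $\bQ$-factorial nef model.
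\item If $D_1$ is pseudo-effective and $D_0$ is not, then $\tau:=\min\{s\mid D_s\text{ is pseudo-effective}\}$ is rational. Moreover, $D_\tau$ has a nef model $Y$ with a contraction $Y\to Z$ such that $\dim Z<\dim Y$ and $D_{\tau,Y}\qlin0$ over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $D_{s_0}$ is pseudo-effective. By Theorems \ref{thm:NV}(2) and \ref{thm:MMP}(2), a $D_{s_0}$-MMP ends with a minimal model $Y$. Its steps are $D_s$-negative for all $s$ in a closed rational interval $J$ which is a neighbourhood of $s_0$ in $[0,1]$. If $s_0$ is irrational, Theorem \ref{thm:MMP}(3) shows that $Y$ is a nef model of $D_s$ for all $s$ near $s_0$.

If $s_0$ is rational, let $s_1\ne s_0$ be an end point of $J$. Take a rational $s$ strictly between $s_0$ and $s_1$ and close to $s_0$. Then $D_s$ is a positive multiple of $D_{s_1}+\alpha D_{s_0}$ with $\alpha\gg0$. Run a terminating $D_{s,Y}$-MMP. It is $D_{s_0}$-trivial by Lemma \ref{lem:trivial}. If $D_s$ is pseudo-effective, the outcome is a nef model of both $D_s$ and $D_{s_0}$, hence of every divisor between them. Otherwise it is a nef model of $D_{s_0}$ with a $D_{s_0}$-trivial Mori fibre structure.

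Now (1) follows by compactness. For (2), the first paragraph shows that $\tau$ is rational, and we apply the second with $s<s_0=\tau$.
\end{proof}

\subsection{Volumes}

Let $H$ be a big divisor on a smooth projective variety of dimension $n$, and let $E\ge0$. By \cite[Theorems A and B]{FKL16}:
\begin{itemize}
\item if $\vol(H-E)=\vol(H)$, then $H^0(m(H-E))=H^0(mH)$ for all $m>0$;
\item if $H$ is nef and $\vol(H+E)=\vol(H)$, then $H^{n-1}\cdot E=0$.
\end{itemize}

\begin{lemma}\label{lem:vol}
Let $p:V\to W$ and $q:V\to Y$ be birational morphisms of normal projective varieties, with $V$ and $W$ smooth. Let $D$ be a big $\bQ$-divisor on $W$, and let $H$ be a $\bQ$-Cartier divisor on $Y$ with $\vol(H)=\vol(D)$.
\begin{enumerate}
\item If $H$ is ample and $p^*D\ge q^*H$, then $Y$ is the ample model of $D$, and $H=D_Y$.
\item If $W\bir Y$ is a birational contraction and $H=D_Y$ is semiample, then $Y$ is a nef model of $D$.
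\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $G=p^*D-q^*H$, and let $E$ be the reduced $p$-exceptional divisor. Then $\vol(q^*H+G+E)=\vol(q^*H)$. Hence $(q^*H)^{n-1}\cdot(G+E)=0$, so $G$ and $E$ are $q$-exceptional.

(2). Choose a $q$-exceptional $E\ge0$ with $p^*D\le q^*H+E$. Both sides have the same volume, hence the same sections. Since $H$ is semiample, this gives $p^*D\ge q^*H$.
\end{proof}

The next lemma is essentially \cite[Theorem 1.12]{Fil18}.

\begin{lemma}\label{lem:inv}
Let $\pi:(\cW,\cB+\cM)\to T$ be a log smooth family, let $\cA$ be $\pi$-ample, and let $0\in T$ be a closed point with $M_0$ nef. For each rational $\epsilon>0$, the following hold over some neighbourhood of $0$.
\begin{enumerate}
\item $\cD+\epsilon\cA\qlin K_{\cW/T}+\Delta$, where $(\cW,\Delta)$ is klt and log smooth over $T$, and $\Delta$ contains a general ample $\bQ$-divisor.
\item For all sufficiently divisible $m$, the sheaf $\pi_*\cO_\cW(m(\cD+\epsilon\cA))$ is locally free and commutes with base change.
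\end{enumerate}
Moreover, $\vol(D_0)=\vol(D_{\bar\eta})$, and $D_0$ is pseudo-effective if and only if $D_{\bar\eta}$ is.
\end{lemma}

\begin{proof}
For small rational $\delta>0$, the divisor $\cM+\epsilon\cA+\delta\cB$ is ample over an affine neighbourhood of $0$. Adding a general member of its $\bQ$-linear system to $(1-\delta)\cB$ gives (1). Then (2) follows from the invariance of log plurigenera for log smooth klt families with big boundary \cite[Theorem 1.8]{HMX13} and Grauert's theorem. Thus $\vol(D_0+\epsilon A_0)=\vol(D_{\bar\eta}+\epsilon A_{\bar\eta})$ for all rational $\epsilon>0$, which implies the last assertions.
\end{proof}

\subsection{\texorpdfstring{$1$}{1}-rational singularities}

The set $\Irr(X)$ has codimension at least two, and its formation commutes with \'etale base change. The following fact is well known; compare \cite[12.1.4]{KM92}.

\begin{lemma}\label{lem:descend}
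Let $q:V\to X$ be a projective resolution of a $1$-rational variety. Every $\bQ$-divisor $L$ on $V$ which is numerically trivial over $X$ is the pullback of a $\bQ$-Cartier divisor on $X$.
\end{lemma}

\begin{proof}
We may assume that $L$ is integral. In the analytic topology, the exponential sequence embeds $(R^1q_*\cO_V^*)_x$ in $H^2(q^{-1}(x),\bZ)$. A numerically trivial line bundle on a projective scheme has torsion Chern class. Hence $mL$ is trivial near $q^{-1}(x)$ for some $m>0$. By GAGA, $q_*\cO_V(mL)$ is invertible near $x$ and pulls back to $\cO_V(mL)$.
\end{proof}

\section{Proof of Theorem \ref{thm:rat}}

In this section, we reduce the study of $\cF_{glc}(d,\Phi,v)$ to finitely many log smooth families. We then show that $1$-rational ample models deform in such families.

We start from three theorems of Birkar.

\begin{thm}[{\cite[\S1]{Bir21}}]\label{thm:Birkar}
Fix $d$, $\Phi$ and $v$ as in Definition \ref{def:F}.
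\begin{enumerate}
\item The volumes $\vol(K_X+B+M)$ of the $d$-dimensional projective generalised lc pairs satisfying the first two conditions of Definition \ref{def:F} form a DCC set.
\item For $(X,B+M)\in\cF_{glc}(d,\Phi,v)$, the coefficients of $B$, and the $\mu_i$ with $M_i'\not\equiv0$, lie in a fixed finite set.
\item Each $(X,B+M)\in\cF_{glc}(d,\Phi,v)$ is birational to a member $(\overline X,\overline\Sigma)$ of a fixed bounded family of log smooth pairs with reduced boundary, with the following properties. The divisor $\overline\Sigma$ contains the exceptional divisors of $\overline X\bir X$ and the birational transform of $\Supp B$. Each $M_i'$ descends to $\overline X$. There is a very ample $\overline H\le\overline\Sigma$ with $\overline H-M_{\overline X}$ pseudo-effective.
\end{enumerate}
\end{thm}

The next proposition is essentially \cite[Proposition 5.2]{Bir21}. We include the argument, which goes back to \cite{HMX18}, in order to keep track of the nef part.

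\begin{prop}\label{prop:families}
There are $c\in\bN$ and finitely many log smooth families $(\cW,\cB+\cM)\to T$ with $c\cM$ Cartier, satisfying the following. For each $(X,B+M)\in\cF_{glc}(d,\Phi,v)$ there are a closed fibre $W=W_t$ and a birational contraction $W\bir X$ such that
\begin{enumerate}
\item $B_t$ is the birational transform of $B$ plus the reduced exceptional divisor,
\item $M'$ descends to $W$ and $M_W\equiv M_t$; if $\Phi$ is finite, then $cM_W\sim cM_t$, and
\item $X$ is the ample model of $K_W+B_t+M_W$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $1\in\Phi$. Choose $\delta>0$ so that no volume in Theorem \ref{thm:Birkar}(1) lies in $(v,v+\delta)$, and a rational $\epsilon\in(0,1)$ with $(1-\epsilon)^{-d}v<v+\delta$. By \cite[Theorem 8.1]{BZ16}, there is a rational $e\in(0,1)$, depending only on $d$ and $\Phi$, with the following property: for a log smooth pair as in Theorem \ref{thm:Birkar}(1), if $K+B+M$ is big, then so is $K+eB+M$. Put $a=1-\epsilon+\epsilon e$.

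Take $(\overline X,\overline\Sigma)$ as in Theorem \ref{thm:Birkar}(3). The divisors with log discrepancy less than one for $(\overline X,a\overline\Sigma)$ are toroidal, with weights bounded in terms of $a$. So they all appear on a model $W\to\overline X$ obtained by a bounded number of blow ups of strata. Let $p:V\to W$ and $q:V\to X$ be a common log resolution. Let $B_W$ and $B_V$ be the birational transforms of $B$ plus the reduced divisors exceptional over $X$. Then $(W,B_W)$ is log smooth and log bounded.

Put $D=K_X+B+M$ and $D_W=K_W+B_W+M_W$. The divisor $K_V+B_V+M_V-q^*D$ is effective and $q$-exceptional. Hence, by the negativity lemma,
$$p^*D_W\ge p^*p_*q^*D\ge q^*D,$$
and so $\vol(D_W)\ge v$. On the other hand, a section of $m(K_W+aB_W+M_W)$ gives a section of $m(K_{\overline X}+a\overline\Sigma+M_{\overline X})$. Viewed as a rational section of $m(K_V+M_V)$, it has no pole along any $p$-exceptional divisor, by the choice of $W$. Since
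$$K_W+aB_W+M_W=(1-\epsilon)D_W+\epsilon(K_W+eB_W+M_W),$$
we obtain
$$(1-\epsilon)^d\vol(D_W)\le\vol(K_W+aB_W+M_W)\le\vol(K_V+B_V+M_V)=v.$$
Therefore $\vol(D_W)=v$, and $X$ is the ample model of $D_W$ by Lemma \ref{lem:vol}(1).

Let $\Phi_0$ be the finite set of Theorem \ref{thm:Birkar}(2), or $\Phi$ itself if it is finite. Let $c$ be a common denominator of $\Phi_0$, and put $L=c\sum_{\mu_i\in\Phi_0}\mu_iM_{i,W}$. Then $L$ is nef and Cartier, and $L\equiv cM_W$. By Theorem \ref{thm:Birkar}(3), $L$ has bounded degree with respect to a very ample divisor $H$ coming from the bounded family of the $W$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $K_W+(d+1)H+L$ and $K_W+(d+1)H$ are base point free. So $L\sim F_1-F_2$ with $F_1,F_2$ effective of bounded degree.

The data $(W,B_W,F_1,F_2)$ are therefore fibres of finitely many families. After stratifying the bases we may assume that $(\cW,\cB)$ is log smooth over $T$. We let $\cM$ be the divisor defined by $\frac1c(F_1-F_2)$.
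\end{proof}

It is classical that a contraction $\psi$ with $R^1\psi_*\cO=0$ survives deformation; see \cite[11.4]{KM92}. To exploit this, we first construct a family of models in which the given contraction sits.

\begin{prop}\label{prop:rat}
Let $\pi:(\cW,\cB+\cM)\to T$ be a log smooth family. Let $T'$ be the set of closed points $t$ such that $M_t$ is nef and $D_t$ has a $1$-rational ample model $X_t$. Then there is $l\in\bN$ such that the pushforward of $lD_t$ to $X_t$ is very ample for all $t\in T'$.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume that $T'$ is dense, and we may replace $T$ by any nonempty open subset. Fix $0\in T'$ and a $\pi$-ample divisor $\cA$ with $D_0+A_0$ ample. Let $n=\dim W_0$.

\textit{Step 1: the special fibre.} By Theorem \ref{thm:MMP}(2), a $D_0$-MMP with scaling of $A_0$ terminates. For some $\epsilon_0>0$, its outcome $Y'$ is a nef model of $D_0+\epsilon A_0$ for all $\epsilon\in[0,\epsilon_0]$. For rational $\epsilon\in(0,\epsilon_0)$ these divisors are semiample on $Y'$, by Lemma \ref{lem:inv}(1) and the base point free theorem. They vanish on the same curves, so they have the same ample model $Y_0$. Using two values of $\epsilon$, we see that the pushforward $D_{Y_0}$ of $D_0$ is $\bQ$-Cartier and that $Y_0$ is a nef model of $D_0$.

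Thus there is a morphism $\psi:Y_0\to X_0$ such that $D_{Y_0}$ is the pullback of an ample divisor. As $X_0$ is $1$-rational and $Y_0$ is normal, the Leray spectral sequence for a resolution of $Y_0$ gives $R^1\psi_*\cO_{Y_0}=0$. By Serre vanishing on $X_0$, for sufficiently large and divisible $m$ we have
\begin{equation}\label{eq:H1}
H^1(Y_0,mD_{Y_0})=0.
\end{equation}

\textit{Step 2: extending $Y_0$.} Fix a closed rational interval in $(0,\epsilon_0)$ and shrink $T$ around $0$. By Lemma \ref{lem:inv} and the finiteness of ample models \cite[Corollary 1.1.5]{BCHM10}, the interval contains rational numbers $\epsilon_1<\epsilon_2$ such that $\cD+\epsilon_1\cA$ and $\cD+\epsilon_2\cA$ have the same ample model $\cY$ over $T$. For $i=1,2$ and sufficiently divisible $k$,
$$\cY=\Proj_T\bigoplus_{m\ge0}\pi_*\cO_\cW(mk(\cD+\epsilon_i\cA)).$$
By Lemma \ref{lem:inv}(2), after shrinking $T$ around $0$ again, $\cY\to T$ is flat, its fibre over $0$ is $Y_0$, and $(\cD+\epsilon_i\cA)_\cY$ restricts to $(D_0+\epsilon_iA_0)_{Y_0}$. The two identifications of the fibre with $Y_0$ agree, because both are compatible with the restriction of $\cW\bir\cY$ to $W_0$. Taking a linear combination, we find that $\cD_\cY$ is $\bQ$-Cartier and $\cD_\cY|_{Y_0}\qlin D_{Y_0}$.

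\textit{Step 3: the general fibre.} By \eqref{eq:H1} and cohomology and base change, all sections of $mD_{Y_0}$ extend over a neighbourhood of $0$. So we may assume that $\cD_\cY$ is semiample over $T$. Let $\cY\to\cZ$ be the contraction it defines. By flatness and Lemma \ref{lem:inv},
$$\vol(\cD_\cY|_{Y_{\bar\eta}})=(D_{Y_0})^n=\vol(D_0)=\vol(D_{\bar\eta}).$$
Lemma \ref{lem:vol}(2) shows that $Y_{\bar\eta}$ is a nef model of $D_{\bar\eta}$, so $Z_{\bar\eta}$ is its ample model. Spreading out a common resolution, we see that $Z_t$ is the ample model of $D_t$ for all $t$ in a nonempty open set. For those $t$ which lie in $T'$ we get $Z_t=X_t$. It suffices to choose $l$ with $l\cD_\cZ$ very ample over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Take $W=W_t$ as in Proposition \ref{prop:families}. By Lemma \ref{lem:descend}, the pullback of $M_W-M_t$ to a common resolution comes from a numerically trivial $\bQ$-Cartier divisor on $X$. Hence $X$ is also the ample model of $D_t$, and the pushforward of $D_t$ is numerically equivalent to $K_X+B+M$. Applying Proposition \ref{prop:rat} to each of the finitely many families, we get a uniform $l$ and a very ample divisor $A\equiv l(K_X+B+M)$. Finally, $A^d=l^dv$ and $A^{d-1}\cdot(K_X+B+M)=l^{d-1}v$.
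\end{proof}

\section{Nefness of adjoint divisors in families}

In this section, we fix a variety $T$ and a Zariski dense set $T'$ of closed points of $T$. All other varieties are projective over $\bK=\overline{\bC(T)}$, unless they are obtained by spreading out.

\subsection{Nefness along a dense set}

Any finite collection of varieties, maps and divisors over $\bK$ spreads out over a variety $\widetilde T$ with a dominant quasi-finite morphism to $T$. A statement holds \textit{for general $t$ over $T'$} if it holds at all points lying over $T'$ in some nonempty open subset of $\widetilde T$.

\begin{defn}
A $\bQ$-Cartier divisor class $L$ on a projective $\bK$-variety is \textit{$T'$-nef} if $L_t$ is nef for general $t$ over $T'$.
\end{defn}

This is independent of the spreading out, since any two become isomorphic after a further dominant quasi-finite base change.

\begin{lemma}\label{lem:basic}
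\leavevmode
\begin{enumerate}
\item A $T'$-nef divisor is nef. Nonnegative rational combinations of $T'$-nef divisors are $T'$-nef.
\item If $L$ is $T'$-nef, then so is $f^*L$ for any morphism $f$. The converse holds if $f$ is surjective.
\item Suppose $L\qlin Q+G$, where $Q$ is $T'$-nef and $G\ge0$. If $L|_S$ is $T'$-nef for every component $S$ of $G$, then $L$ is $T'$-nef.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve over $\bK$ specialises to effective cycles with the same intersection numbers, which gives the first assertion. The rest of (1) and (2) is checked on the fibres. For (3), let $t$ be general over $T'$. A curve $C$ with $L_t\cdot C<0$ would satisfy $G_t\cdot C<0$. It would then lie in some $S_t$, where $L_t$ is nef.
\end{proof}

The rest of this section proves the following theorem.

\begin{thm}\label{thm:nef}
Let $(X,B+M)$ be a projective generalised lc pair over $\bK$ whose nef part is $T'$-nef. If $K_X+B+M$ is nef, then it is $T'$-nef.
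\end{thm}

\subsection{The canonical bundle formula}

Let $(Y,B+M)$ be a projective generalised lc pair, and let $h:Y\to Z$ be a contraction with $K_Y+B+M\qlin h^*D_Z$. For a prime divisor $E$ over $Z$, put
\begin{equation}\label{eq:aE}
a(E)=\min_F\frac{a(F,Y,B+M)}{m_F}.
\end{equation}
Here $F$ runs over the prime divisors over $Y$ such that $\ord_F$ restricts to $m_F\ord_E$, with $m_F>0$, on the function field of $Z$. Equivalently, $a(E)$ is the generalised lc threshold of the pullback of $E$ over its generic point. On a birational model $Z'\to Z$, the \textit{discriminant} and the \textit{moduli divisor} are
$$B_{Z'}=\sum_{E\subset Z'}(1-a(E))E\quad\text{and}\quad M_{Z'}=D_Z|_{Z'}-K_{Z'}-B_{Z'}.$$
By \cite[Theorem 1.4]{Fil20} (see also \cite[\S2]{FS23}), on a sufficiently high resolution $Z'$ the divisor $M_{Z'}$ is nef, and it pulls back to the moduli divisor on every higher model. The second property says that
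\begin{equation}\label{eq:descent}
a(E)=a(E,Z',B_{Z'})\quad\text{for all }E.
\end{equation}
In this way $(Z,B_Z+M_Z)$ becomes a generalised lc pair with adjoint divisor $D_Z$.

\begin{lemma}\label{lem:cbf}
If the nef part of $(Y,B+M)$ is $T'$-nef, then so is $M_{Z'}$.
\end{lemma}

\begin{proof}
We may assume that $\dim Z>0$ and that $B_{Z'}$ has simple normal crossing support. Choose a log resolution $V\to Y$ to which the nef part descends and which has a morphism to $Z'$. Let $K_V+\Gamma+M_V$ be the pullback of $K_Y+B+M$. Spread all of this out over $\widetilde T$, and write $\cZ'$ for the total space of $Z'$. Let $a_t$ be the function \eqref{eq:aE} on the fibre over $t$. It depends only on $(V_t,\Gamma_t)\to Z'_t$.

For general $t$, the discriminant on $Z'_t$ is $B_{Z',t}$. Indeed, $(V,\Gamma)$ is log smooth over $Z'$ away from some divisor of $Z'$, and the thresholds over the components of that divisor are computed on a single log resolution. Both facts spread out. So the moduli divisor on $Z'_t$ is $M_{Z',t}$. We must show that no further blow up of $Z'_t$ is needed to make it nef.

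For a geometric point $z$ of $\cZ'$, with image $t$ in $\widetilde T$, let $\fm_z$ be its ideal on $Z'_t$, and put
$$\gamma(z)=\lct(V_t,\Gamma_t;\fm_z\cO_{V_t}),\qquad\gamma'(z)=\lct(Z'_t,B_{Z',t};\fm_z).$$
A divisorial valuation of $V_t$ restricts to a trivial or divisorial valuation of $Z'_t$. Hence
\begin{equation}\label{eq:lct}
\gamma(z)=\inf_E\frac{a_t(E)}{\ord_E\fm_z},\qquad\gamma'(z)=\min_E\frac{a(E,Z'_t,B_{Z',t})}{\ord_E\fm_z},
\end{equation}
where $E$ runs over the divisors with centre $z$.

Both functions are lc thresholds of families of ideals parametrised by $\cZ'$. By generic log resolution and Noetherian induction, $\cZ'$ has a finite stratification such that $\gamma$ and $\gamma'$ are constant on the geometric points of each stratum. A stratum which dominates $\widetilde T$ contains a $\bK$-point of $Z'$, and there $\gamma=\gamma'$ by \eqref{eq:descent}. After shrinking $\widetilde T$, we therefore have $\gamma=\gamma'$ everywhere.

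Now let $t$ be general over $T'$. Then $(Y_t,B_t+M_t)$ is a generalised lc pair, so the canonical bundle formula applies to it. Thus there is a resolution $g:Z''\to Z'_t$ on which its moduli divisor $M''$ is nef and the analogue of \eqref{eq:descent} holds. Put $G=g^*M_{Z',t}-M''$. For every divisor $E$ over $Z'_t$ we have
$$\ord_EG=a(E,Z'_t,B_{Z',t})-a_t(E).$$
Since $G$ is exceptional and $-G$ is $g$-nef, \cite[Lemma 3.39]{KM98} shows that $G\ge0$ and that $\Supp G$ is a union of fibres of $g$. Suppose it contains $g^{-1}(z)$. Then $\ord_EG>0$ for a divisor $E$ computing $\gamma'(z)$, and \eqref{eq:lct} gives $\gamma(z)<\gamma'(z)$, a contradiction. So $G=0$, and $M_{Z',t}$ is nef.
\end{proof}

\subsection{The induction}

In the next proof, the idea of adding the effective part of a decomposition to the boundary is taken from \cite[\S5]{BCHM10}, \cite{Bir12} and \cite{HanLi22}.

\begin{prop}\label{prop:wzd}
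Assume Theorem \ref{thm:nef} in dimension $n-1$. Let $(W,B+M)$ be a log smooth generalised pair of dimension $n$ over $\bK$ such that $M$ is $T'$-nef. Suppose that
$$D:=K_W+B+M\qlin P+N,$$
where $P$ is $T'$-nef, $N\ge0$, and $B+N$ has simple normal crossing support. Then $D_Y$ is $T'$-nef for every nef model $Y$ of $D$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(2), if a divisor is $T'$-nef on one of its nef models, then it is $T'$-nef on all of them. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $(Y,\Delta+R)$ be a $\bQ$-factorial generalised lc pair of dimension $n$ with $T'$-nef nef part. Suppose that $K_Y+\Delta+R$ is nef and $\bQ$-linearly equivalent to $Q+G$, where $Q$ is $T'$-nef and $G\ge0$ is supported in $\lfloor\Delta\rfloor$. Then $K_Y+\Delta+R$ is $T'$-nef.
\end{itemize}
Indeed, let $S$ be the normalisation of a component of $G$. By adjunction \cite[\S4]{BZ16}, $(K_Y+\Delta+R)|_S$ is the adjoint divisor of a generalised lc pair. Its nef part is the restriction of the given nef part to a birational model of $S$, so it is $T'$-nef. Now apply Theorem \ref{thm:nef} to $S$, and then Lemma \ref{lem:basic}(2),(3).

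For $\lambda\ge0$, let $B_\lambda$ be obtained from $B+\lambda N$ by lowering all coefficients greater than one to one. Put
$$D_\lambda=K_W+B_\lambda+(M+\lambda P),\qquad G_\lambda=\frac{B+\lambda N-B_\lambda}{1+\lambda}.$$
For rational $\lambda$, the divisor $D_\lambda$ is the adjoint divisor of a log smooth generalised pair with $T'$-nef nef part $M+\lambda P$, and
\begin{equation}\label{eq:path}
\frac{D_\lambda}{1+\lambda}\qlin D-G_\lambda\qlin P+(N-G_\lambda).
\end{equation}
If a prime divisor has coefficient $b$ in $B$ and $\nu$ in $N$, then its coefficient in $G_\lambda$ is
$$\max\Big\{0,\ \nu-\frac{\nu+1-b}{1+\lambda}\Big\}.$$
So $G_\lambda$ is nondecreasing in $\lambda$, and $0\le G_\lambda\le N$. In particular every $D_\lambda$ is pseudo-effective. We start with a large value of $\lambda$ and descend to $D_0=D$.

Choose $r$ with $rP$ Cartier, and an integer $\Lambda>2nr$ with $\Supp N\subset\lfloor B_\Lambda\rfloor$. Run a $D_\Lambda$-MMP ending with a minimal model $Y$. It is $P$-trivial by Lemma \ref{lem:trivial}, so $P$ and $P_Y$ have the same pullback to a common resolution. Thus $P_Y$ is $T'$-nef. By \eqref{eq:path} and $(*)$, the divisor $D_{\Lambda,Y}$ is $T'$-nef.

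The boundary $B_\lambda$ is piecewise affine in $\lambda$, with finitely many rational break points. By Lemma \ref{lem:segment}(1), there are rational numbers $0=\lambda_0<\dots<\lambda_k=\Lambda$, including all the break points, such that $D_{\lambda_{i-1}}$ and $D_{\lambda_i}$ have a common $\bQ$-factorial nef model $Y_i$. By \eqref{eq:path},
$$\frac{D_{\lambda_{i-1}}}{1+\lambda_{i-1}}\qlin\frac{D_{\lambda_i}}{1+\lambda_i}+(G_{\lambda_i}-G_{\lambda_{i-1}}).$$
The last term is effective. Each of its components satisfies $b+\lambda_i\nu>1$. As there is no break point in $(\lambda_{i-1},\lambda_i)$, such a component lies in $\lfloor B_{\lambda_{i-1}}\rfloor$. Push this relation forward to $Y_i$. If $D_{\lambda_i}$ is $T'$-nef on its nef models, then $(*)$ shows that $D_{\lambda_{i-1}}$ is $T'$-nef on $Y_i$. We conclude by descending induction on $i$.
\end{proof}

It remains to produce the decomposition. For uniruled varieties we use the reduction through a pseudo-effective threshold, as in \cite[\S8]{DHP13} and \cite{LT22}.

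\begin{proof}[Proof of Theorem \ref{thm:nef}]
We use induction on $n=\dim X$, the case $n=0$ being trivial. Let $W\to X$ be a log resolution to which the nef part descends, and let $B_W$ be the birational transform of $B$ plus the reduced exceptional divisor. Then $X$ is a nef model of $D=K_W+B_W+M_W$.

It is enough to write the pullback of $D$ to some higher model as $P+N$, up to $\bQ$-linear equivalence, with $P$ a $T'$-nef divisor and $N\ge0$. Indeed, replacing $W$ by a higher log resolution only adds an effective exceptional divisor to the pullback of $D$. So we may then assume that the hypotheses of Proposition \ref{prop:wzd} hold on $W$.

If $K_W$ is pseudo-effective, then $K_W\qlin E\ge0$ by Theorem \ref{thm:NV}(1). We take $P=M_W$ and $N=E+B_W$.

Otherwise, apply Lemma \ref{lem:segment}(2) to $D_s=K_W+sB_W+sM_W$. We obtain a rational $\tau\in(0,1]$, a nef model $Y$ of $D_\tau$, and a contraction $h:Y\to Z$ with $\dim Z<n$ and $D_{\tau,Y}\qlin h^*D_Z$. The divisor $D_Z$ is nef. By Lemma \ref{lem:cbf}, it is the adjoint divisor of a generalised lc pair with $T'$-nef nef part. By induction $D_Z$ is $T'$-nef, and hence so is $D_{\tau,Y}$. On a common resolution $p:V\to W$, $q:V\to Y$, write $p^*D_\tau=q^*D_{\tau,Y}+F$ with $F\ge0$. Then
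$$p^*D=\big(q^*D_{\tau,Y}+(1-\tau)M_V\big)+\big(F+(1-\tau)p^*B_W\big)$$
is the required decomposition.
\end{proof}

\begin{rem}\label{rem:lowdim}
If $K_X+B+M$ is big, we can take $P=0$ in this proof. So for big divisors in dimension $d$ we use nonvanishing only in dimensions less than $d$, and minimal models only in dimensions at most $d$. For $d\le4$ the former is classical and the latter is \cite[Corollary E]{TX24}. Only the big case is needed for Theorems \ref{thm:dlt} and \ref{thm:local}.
\end{rem}

\section{Boundedness of generalised dlt models}

In this section, we prove a precise form of Theorem \ref{thm:family} and deduce Theorem \ref{thm:dlt}.

\begin{prop}\label{prop:spread}
Let $(\cW,\cB+\cM)\to T$ be a log smooth family. Let $T'$ be the set of closed points $t$ such that $M_t$ is nef and $D_t$ is pseudo-effective. Then there are finitely many quasi-finite morphisms $T_j\to T$ from smooth varieties, whose images cover $T'$, and birational contractions $\cW\times_TT_j\bir\cY_j$ to varieties projective over $T_j$, such that
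\begin{enumerate}
\item the pushforward of $\cD$ to $\cY_j$ is $\bQ$-Cartier, and
\item for every $t\in T_j$ over $T'$, the fibre of $\cY_j$ is a $\bQ$-factorial generalised dlt minimal model of $(W_t,B_t+M_t)$, and its adjoint divisor is the restriction of the divisor in (1).
\end{enumerate}
We may also assume that each of these maps has a common log resolution which is log smooth over $T_j$ and whose strata have irreducible fibres.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume that $T'$ is dense, and it suffices to construct one dominant $\widetilde T\to T$ with the stated properties. The divisor $M_{\bar\eta}$ is $T'$-nef, and $D_{\bar\eta}$ is pseudo-effective by Lemma \ref{lem:inv}. By Theorems \ref{thm:NV}(2) and \ref{thm:MMP}(2), a $D_{\bar\eta}$-MMP ends with a $\bQ$-factorial generalised dlt minimal model $Y$. Its adjoint divisor is $T'$-nef by Theorem \ref{thm:nef}.

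Choose a common log resolution $V$ of $W_{\bar\eta}$ and $Y$, and spread everything out over $\widetilde T$. For general $t$, the variety $Y_t$ is normal and klt. The exceptional divisors, strata and discrepancies on $V_t$ correspond to those on $V$. So for general $t$ over $T'$, the fibre $Y_t$ is a minimal model of $(W_t,B_t+M_t)$. The map $Y\bir W_{\bar\eta}$ is an isomorphism at the generic point of every generalised lc centre of $Y$. The same then holds for $Y_t\bir W_t$, so $Y_t$ is generalised dlt.

It remains to check $\bQ$-factoriality. Let $\mu:V\to Y$ be a resolution of a projective variety with rational singularities, and let $k$ be the number of exceptional prime divisors. By \cite[12.1.3 and 12.1.6]{KM92}, we have $R^1\mu_*\bQ=0$, and $Y$ is $\bQ$-factorial if and only if these divisors span the image of $H^2(V,\bQ)$ in $H^0(Y,R^2\mu_*\bQ)$. Their classes there are independent by the negativity lemma. By the Leray spectral sequence, the criterion becomes
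$$b_2(V)=b_2(Y)+k.$$
These three numbers are the same on the geometric generic fibre and on a general closed fibre. Hence $Y_t$ is $\bQ$-factorial for general $t$, and we finish by shrinking $\widetilde T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Choose a relatively very ample divisor on each $\cY_j$ in Proposition \ref{prop:spread}. The two intersection numbers in \S\ref{S:bdd} take only finitely many values on the fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dlt}]
Take $W=W_t$ as in Proposition \ref{prop:families}, and let $Y$ be the minimal model of $(W,B_t+M_t)$ given by Proposition \ref{prop:spread}. The divisor $M_W-M_t$ is numerically trivial and $Y$ is $\bQ$-factorial. By the negativity lemma, replacing $M_t$ by $M_W$ changes neither the discrepancies nor the numerical class of the adjoint divisor on $Y$. So $(Y,B_Y+M_Y)$ is a $\bQ$-factorial generalised dlt minimal model of $(W,B_t+M_W)$, and these pairs form a bounded family.

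Since $X$ is the ample model of $K_W+B_t+M_W$, there is a morphism $f:Y\to X$ with $K_Y+B_Y+M_Y=f^*(K_X+B+M)$. Every $f$-exceptional divisor is the transform of a divisor on $W$ which is exceptional over $X$, so it has coefficient one in $B_Y$. Thus $f$ is a generalised dlt model.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

In this section, we modify $X$ over $\Irr(X)$ so that Proposition \ref{prop:rat} applies. The modification will be $1$-rational because of the following lemma. For usual pairs it follows from the work of Alexeev and Hacon \cite{AH12}.

\begin{lemma}\label{lem:centres}
Let $(X,B+M)$ be a generalised lc pair. If $\Irr(X)$ contains no generalised lc centre, then $X$ is $1$-rational.
\end{lemma}

\begin{proof}
Let $q:V\to X$ be a log resolution to which the nef part descends. Suppose that there is a closed point $x\in\Irr(X)$, and let $V_k$ be the subscheme defined by $\fm_x^k\cO_V$.

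Pick $0\ne\xi\in(R^1q_*\cO_V)_x$. By the theorem on formal functions, $\xi$ has nonzero image in $H^1(V_k,\cO_{V_k})$ for some $k$. The exponential map $H^1(V_k,\cO_{V_k})\to\Pic(V_k)$ has countable kernel. So for a suitable $u\in\bC$, the line bundle $\exp(u\xi)$, defined on an analytic neighbourhood of $q^{-1}(x)$, has nontorsion restriction to $V_k$.

By GAGA, this line bundle gives an element of $\varprojlim_j\Pic(V_j)$. By Artin approximation \cite[Theorem 3.5]{Art69}, its restriction to $V_k$ extends to an algebraic line bundle over an \'etale neighbourhood of $x$. Replace $X$ by this neighbourhood, and regard all pairs as pairs over $X$. The hypothesis on the centres is preserved. We now have a Cartier divisor $L$ on $V$ whose restriction to $V_k$ is nontorsion and has zero Chern class. The section $c_1(L)$ of the constructible sheaf $R^2q_*\bQ$ has Zariski closed support, which misses $x$. Shrinking $X$, we may assume that $L$ is numerically trivial over $X$.

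Write
$$K_V+\Delta+M_V=q^*(K_X+B+M)+F,$$
where $\Delta,F\ge0$ have no common component. Then $F$ is exceptional, and the strata of $\lfloor\Delta\rfloor$ map onto generalised lc centres. So they all meet the preimage of $X^0=X\setminus\Irr(X)$. Consider the generalised pair $(V,\Delta+(M_V+L))$ over $X$. Its adjoint divisor is $\bQ$-linearly equivalent to $F+L$ over $X$. By Lemma \ref{lem:descend}, its ample model over $X^0$ is $X^0$.

By Theorem \ref{thm:LX}, an MMP over $X$ ends with a model $V'$ on which $F_{V'}+L_{V'}$ is semiample over $X$. All its steps are $L$-trivial, so $L$ and $L_{V'}$ have the same pullback to a common resolution. The divisor $F_{V'}$ is effective, exceptional and nef over $X$, hence zero. Therefore $L$ is semiample over $X$. As it is numerically trivial over $X$, a positive multiple of $L$ is pulled back from $X$. This multiple is trivial on $V_k$, which is a contradiction.
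\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $D=K_X+B+M$ and $X^0=X\setminus\Irr(X)$.

\textit{Step 1: a bounded resolution.} Let $W\bir Y\to X$ be as in the proof of Theorem \ref{thm:dlt}, and let $V$ be the common log resolution of $W$ and $Y$ from Proposition \ref{prop:spread}. Write $q:V\to X$ for the induced morphism, and put $P=q^*D$. Let $B_V$ be the birational transform of $B$ plus the reduced $q$-exceptional divisor.

The pairs $(V,B_V)$ are fibres of finitely many log smooth families whose strata have irreducible fibres. The divisor $P$ is the pullback of the adjoint divisor of $Y$, and $cM_W\sim cM_t$ because $\Phi$ is finite. So there is a uniform $r\in\bN$ such that $rM_V$ and $rP$ are Cartier and linearly equivalent to restrictions of fixed Cartier divisors on these families.

In each family, blow up the strata of $\lfloor B_V\rfloor$ in order of increasing dimension, and keep the same notation for the result. A stratum of the new $\lfloor B_V\rfloor$ corresponds to a chain $Z_1\subset\dots\subset Z_j$ of old strata. It maps onto $Z_1$, and it lies in the component corresponding to $Z_1$. Hence every stratum of $\lfloor B_V\rfloor$ now lies in a component of $\lfloor B_V\rfloor$ with the same image in $X$.

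\textit{Step 2: the modification.} Let $\Delta$ be obtained from $B_V$ by deleting all components which map into $\Irr(X)$. These components are $q$-exceptional. By Step 1, every stratum of $\lfloor\Delta\rfloor$ meets $q^{-1}(X^0)$. Over $X^0$, the ample model of $K_V+\Delta+M_V$ is $X^0$. By Theorem \ref{thm:LX}, an MMP over $X$ ends with a model $V'$ on which this divisor is semiample over $X$. Let $V'\to X^\sharp$ be the induced contraction over $X$.

The morphism $\psi:X^\sharp\to X$ is an isomorphism over $X^0$. The pair $(X^\sharp,\Delta_{X^\sharp}+M_{X^\sharp})$ is generalised lc, and its log discrepancies are at least those of $(V,\Delta+M_V)$. So none of its generalised lc centres maps into $\Irr(X)$. Since $\Irr(X^\sharp)\subset\psi^{-1}(\Irr(X))$, Lemma \ref{lem:centres} shows that $X^\sharp$ is $1$-rational.

\textit{Step 3: a uniform polarisation.} The MMP in Step 2 is $P$-trivial, so $rP_{V'}$ is Cartier by Theorem \ref{thm:MMP}(1). We claim that
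$$K_{V'}+\Delta_{V'}+M_{V'}+2drP_{V'}$$
is nef. Otherwise it is negative on an extremal ray, which is spanned by a curve $C$ with $-2d\le(K_{V'}+\Delta_{V'}+M_{V'})\cdot C<0$. This curve is not contracted over $X$, so $P_{V'}\cdot C\ge1/r$, a contradiction.

On $X^\sharp$, the divisor $K_{X^\sharp}+\Delta_{X^\sharp}+M_{X^\sharp}+\alpha\psi^*D$ is therefore nef for $\alpha=2dr$. It is ample for $\alpha\gg0$, and hence for $\alpha=2dr+1$. Fix this value. Then $X^\sharp$ is the ample model of
$$K_V+\Delta+(M_V+\alpha P).$$

Each family in Step 1 allows only finitely many choices of $\Delta$. So the pairs $(V,\Delta+(M_V+\alpha P))$ are fibres of finitely many log smooth families, up to linear equivalence of $r$ times the nef part. By Proposition \ref{prop:rat}, there is a uniform multiple $l_0$ of $r$ such that
$$A:=l_0(K_{X^\sharp}+\Delta_{X^\sharp}+M_{X^\sharp}+\alpha\psi^*D)$$
is very ample.

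Put $l=l_0(1+\alpha)$. Then $\psi_*A=lD$, so $lD$ is Cartier on $X^0$ and $H^0(X^\sharp,A)\subset H^0(X,lD)$. This subspace already embeds $X^0$, which proves (1). Moreover $A^d\le\vol(lD)=l^dv$, which proves (2).
\end{proof}

\end{document}
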